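\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Detecting primitive words with the group $\SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
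\maketitle

\begin{abstract}
A primitive word of a free group, evaluated at independent Haar-distributed elements of a compact group, is again Haar-distributed.
Puder and Parzanchevski have asked whether there is a single compact Lie group on which this property characterizes the primitive words.

We show that $\SU(2)$ is a correct test for all the words in two letters outside an explicit exceptional family and, in every rank, for all the words that satisfy some explicit inequalities on their Whitehead graph. In particular, it is a correct test for almost all words. The general question remains open.
The proofs compare the growth at infinity of the analytic continuations of two densities.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{For the non-specialist: recipes for random rotations}

Draw two rotations $x$ and $y$ of ordinary space, independently and uniformly at random, and compose them according to a fixed recipe.
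With the recipe $xy$, the outcome is perfectly uniform. It is even independent of $x$, so we can start again with the pair $(xy,x)$ and find that $xyx$ is uniform, then that $xyxxy$ is uniform, and so on.
Other recipes are biased: both $x^2$ and $xyx^{-1}y^{-1}$ land near the identity far too often.

Can a recipe be exactly uniform without being obtained by the substitutions we have just used?
For any given recipe one can compute moments of the outcome and wait for a wrong value. However, nothing tells us how long to wait, and the moments are large sums of terms with both signs.
We shall detect the bias without computing any moment. The density of the outcome is given by an analytic formula, and we shall examine this formula very far from the range in which it has a probabilistic meaning.

\subsection{Word measures and primitivity}

Let $F_r$ be the free group on $x_1,\dots,x_r$. A word $w\in F_r$ is \textbf{primitive} if it belongs to a basis of $F_r$. It is \textbf{measure preserving} on a compact group $G$ if $w(g_1,\dots,g_r)$ is Haar-distributed when $g_1,\dots,g_r$ are independent and Haar-distributed.
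The law of $w(g_1,\dots,g_r)$ depends only on the orbit of $w$ under $\operatorname{Aut}(F_r)$, so primitive words are measure preserving on every compact group.

Puder \cite{Puder} for $r=2$, and then Puder and Parzanchevski \cite{PP} in general, proved that a word that is measure preserving on all the symmetric groups is primitive.
In Section 9 of \cite{PP} it is asked whether compact Lie groups can be used instead, and whether a single one is enough. The question is raised again by Magee and Puder \cite[Section 2.2]{MP1}.
Such a group cannot satisfy a law, so the smallest candidates are $\SU(2)$ and $\SO(3)$.

Two lines of earlier work come close to this question. Magee and Puder \cite{MP1,MP2} expand the moments of a word measure on $\operatorname{U}(n)$, for large $n$, as sums over surfaces. These sums have terms of both signs, and they do not give the moments of high order on a fixed group.
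On the other hand, Glazer and Hendel \cite{GH} and Avni, Glazer and Larsen \cite{AGL} relate word measures to the log canonical thresholds of word maps. This gives upper bounds for Fourier coefficients, whereas here we need coefficients that do not vanish.
To our knowledge, on $\SU(2)$ the answer has been known only for words that are accessible to direct computation, such as powers and surface words.

Denote by $\chi_N$ the irreducible character of $\SU(2)$ of dimension $N$.

\begin{Def}
A word $w$ is \textbf{visible} if $\E\,\chi_N\bigl(w(g_1,\dots,g_r)\bigr)\neq 0$ for infinitely many odd integers $N$.
\end{Def}

The characters of odd dimension factor through $\SO(3)$. Hence a visible word is not measure preserving on any compact group that has $\SO(3)$ as a quotient, for instance on $\SU(2)$ or $\operatorname{U}(2)$.
Visibility is unaffected by automorphisms and by the addition of unused letters.

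We begin with two letters $x,y$. A word is \textbf{minimal} if it has the least length in its automorphism orbit. Such a word is cyclically reduced, and we always read it cyclically.
A \textbf{turn} of $y$ with exponent $a$ is an occurrence of $yx^ay^{-1}$ or of $y^{-1}x^ay$, and the turns of $x$ are defined likewise.

\begin{Def}
A cyclically reduced word in $x,y$ is \textbf{exceptional} if there are a letter $z\in\{x,y\}$ and an integer $k\geq 2$ such that the number of turns of $z$ with exponent divisible by $k$ is greater than half the number of occurrences of $z^{\pm1}$.
\end{Def}

\begin{theo}[Two Letters Theorem]\label{theo:two}
Let $w\in F_2$ be minimal and not exceptional. Then $w$ is either primitive or visible. In particular, $w$ is measure preserving on $\SU(2)$ if and only if it is primitive.
\end{theo}

In higher rank we use the \textbf{Whitehead graph} of a cyclically reduced word $w$. Its vertices are the $2r$ letters $x_i^{\pm1}$, and it has one edge $\{a^{-1},b\}$ for each occurrence of two cyclically consecutive letters $ab$.
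For a set $S$ of vertices, we denote by $e(S)$ the number of edges with both ends in $S$.

\begin{theo}[Balanced Words Theorem]\label{theo:balanced}
Let $r\geq3$ and $m\geq 1$. Let $w\in F_r$ be a cyclically reduced word of length $\ell$ in which each generator occurs at least $m$ times, inverses included. Assume that:
\begin{enumerate}[(i)]
\item $\ell\leq (r+\frac12)\,m$;
\item $e(S)\leq \frac m2\,(|S|-1)$ for every set $S$ of vertices with $2\leq|S|\leq 2r-2$.
\end{enumerate}
Then $w$ is visible.
\end{theo}

If each generator occurs exactly $m$ times, then (i) is automatic and (ii) says that the Whitehead graph is $m$-edge-connected.
The slack in (i) is what gives us the last result.

\begin{theo}[Generic Words Theorem]\label{theo:generic}
Let $r\geq2$. Among the cyclically reduced words of length $\ell$ in $F_r$, the proportion of visible words tends to $1$ as $\ell\to\infty$.
\end{theo}

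These theorems do not answer the question of Puder and Parzanchevski in full.
We leave open the exceptional words in two letters, as well as the words in more letters that cannot be brought into the scope of Theorem \ref{theo:two} or \ref{theo:balanced} by an automorphism.
Section \ref{sec:exceptional} shows where our method stops.

\subsection{Method and plan}

The trace of a Haar-distributed element of $\SU(2)$ has density $\frac1{2\pi}\sqrt{4-t^2}$, whose analytic continuation grows linearly at infinity.
For the words in our theorems, we show that the continuation of the density of $\tr w$ grows at most like a power of $\log t$.
Studying a volume function through its analytic continuation is an old idea, familiar from the work of Arnold and Vassiliev on Newton's lemma on ovals (see \cite{Vassiliev}).

Section \ref{sec:basics} sets up the trace function and the volume form.
In Section \ref{sec:moderate}, we reduce the growth estimate to an inequality between the orders of their poles, which must hold along every divisor of every birational model.
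We check this inequality for two letters in Section \ref{sec:two}, by inversion of adjunction, and for more letters in Section \ref{sec:more}, by Nadel's vanishing theorem. In both cases only the leading forms of the trace are needed, and these can be read off the word.
Section \ref{sec:last} deals with generic words and exceptional words.

\section{Basics on traces of words}\label{sec:basics}

All varieties are over $\C$. Unless stated otherwise, $r\geq 2$ and $w\in F_r$ is a cyclically reduced word that involves every generator. We denote by $m_i$ the number of occurrences of $x_i^{\pm1}$, and we set $T:=\tr w$, a nonconstant regular function on $\SL_2^r$.
The Whitehead graph has no loop, and both vertices $x_i$ and $x_i^{-1}$ have degree $m_i$.

\subsection{The homogenized trace}

For a $2\times2$ matrix $M$, denote by $M^\star=\tr(M)-M$ its adjugate. In $w$, replace $x_i$ with an arbitrary matrix $M_i$ and $x_i^{-1}$ with $M_i^\star$, and take the trace.
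This defines a polynomial $\widetilde T(M_1,\dots,M_r)$ that is homogeneous of degree $m_i$ in $M_i$ and restricts to $T$ on $\SL_2^r$.

Write $[p,q]:=\det(p,q)$ for $p,q\in\C^2$. A matrix of rank $1$ has the form $M:z\mapsto [p',z]\,p$, and then $M^\star z=-[p,z]\,p'$.
If $M_i$ has rank $1$, we denote the corresponding vectors by $p=p_{x_i}$ and $p'=p_{x_i^{-1}}$.

\begin{lemma}\label{lem:brackets}
If all the matrices $M_i$ have rank $1$, then $\widetilde T=\pm\prod_{\{a,b\}}[p_a,p_b]$, where the product is taken over the edges of the Whitehead graph.
\end{lemma}

\begin{proof}
Each letter $a$ acts by $z\mapsto\pm[p_{a^{-1}},z]\,p_a$. Up to sign, the trace of a product of such maps is the product of the brackets $[p_{a^{-1}},p_b]$ over the cyclically consecutive pairs $ab$.
\end{proof}

\subsection{Removing the conjugation}\label{sec:slice}

Let $V\simeq\C^\times\times\SL_2^{r-1}$ be the variety of the tuples $(g_1,\dots,g_r)$ with $g_1=\operatorname{diag}(\lambda,\lambda^{-1})$. We equip it with the form
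$$\Omega:=(\lambda-\lambda^{-1})^2\,\frac{d\lambda}{\lambda}\wedge dg_2\wedge\dots\wedge dg_r,$$
where $dg$ stands for an invariant algebraic volume form on $\SL_2$ or on $\PGL_2$. Set $K:=S^1\times\SU(2)^{r-1}\subset V$.
By Weyl's integration formula, the law of $T$ on $\SU(2)^r$ is the image under $T$ of a constant multiple of $\Omega|_K$.

Let $b$ be the upper right entry of $g_2$, and set $\Sigma:=\{b=1\}\subset V$. Conjugation by diagonal matrices preserves $\Omega$ and $T$, and it identifies $\C^\times\times\Sigma$ with the open set $\{b\neq0\}$ of $V$. Hence
\begin{equation}\label{eq:slice}
\Omega=\frac{db}{b}\wedge\omega
\end{equation}
for a form $\omega$ of top degree on $\Sigma$.

\begin{lemma}\label{lem:omega}
\begin{enumerate}[(a)]
\item The map $\PGL_2\times\Sigma\to\SL_2^r$, $(g,s)\mapsto gsg^{-1}$, pulls $dg_1\wedge\dots\wedge dg_r$ back to a nonzero constant multiple of $dg\wedge\omega$.
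\item If $r=2$, then $\omega$ is a nonzero constant multiple of $dX\wedge dY\wedge dZ$, where $X=\tr g_1$, $Y=\tr g_2$ and $Z=\tr(g_1g_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By invariance, it suffices to check (a) at $g=1$. The two root vectors of the Lie algebra move $g_1$ in the two off-diagonal directions, with Jacobian $\pm(\lambda-\lambda^{-1})^2$. The diagonal direction is accounted for by \eqref{eq:slice}.

For (b), denote by $\alpha,\beta$ the diagonal entries of $g_2$. Up to a constant, $dg_2=\frac{db}b\wedge d\alpha\wedge d\beta$.
It remains to differentiate $X=\lambda+\lambda^{-1}$, $Y=\alpha+\beta$ and $Z=\lambda\alpha+\lambda^{-1}\beta$.
\end{proof}

\section{Moderate forms}\label{sec:moderate}

\subsection{Definition and first properties}

A \textbf{divisorial valuation} of a function field is a valuation $v=q\,\ord_E$, where $q>0$ and $E$ is a prime divisor on a smooth model. For a nonzero rational form $\theta$ of top degree, we set
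$$A_\theta(v):=q\,(1+\ord_E\theta).$$
If $v$ has a center on a smooth model $W$, we write $A_W(v)$ for $A_\theta(v)$, where $\theta$ is a local generator of the canonical sheaf.
A pair $(W,\Delta)$ is \textbf{log canonical} if $A_W(v)\geq v(\Delta)$ for all such $v$.

We use two standard facts \cite[Sections 2.3 and 5.2]{KM}. First, a simple normal crossing divisor with coefficients at most $1$ gives a log canonical pair. Thus a form with logarithmic poles along such a divisor satisfies $A_\theta(v)\geq0$.
Second, in a finite extension of function fields, divisorial valuations restrict and extend to divisorial valuations, and $A_\theta(v)$ is unchanged, by the ramification formula.

\begin{Def}
Let $T$ be a nonconstant rational function. The form $\theta$ is \textbf{moderate} for $T$ if
\begin{equation}\label{eq:moderate}
A_\theta(v)\geq\min\bigl(0,v(T)\bigr)
\end{equation}
for every divisorial valuation $v$.
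\end{Def}

By the second fact, this property is preserved under pullback by a dominant generically finite rational map.

\begin{lemma}\label{lem:torus}
If $\theta$ is moderate for $T$ on a variety $W$, then so is $\frac{db}b\wedge\theta$ on $\C^\times\times W$.
\end{lemma}

\begin{proof}
We can assume that $W$ is smooth and projective, that $T:W\to\PP^1$ is a morphism, and that the poles of $\theta$ and $T$ lie in a simple normal crossing divisor.
By \eqref{eq:moderate}, the form $\theta$ has logarithmic poles on $\{T\neq\infty\}$, and $\theta/T$ has logarithmic poles on $\{T\neq0\}$.
Both properties pass to $\frac{db}b\wedge\theta$ on $\PP^1\times W$, and they imply \eqref{eq:moderate} by the first fact.
\end{proof}

\subsection{A local criterion}

Let $W$ be a smooth variety, let $z_1,\dots,z_k$ be part of a system of local coordinates, and let $W_0$ be their common zero locus. Let $f$ be a regular function that does not vanish identically on $W_0$, and let $c>0$ be rational.
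\emph{Inversion of adjunction} \cite{EMY,Kawakita}, applied $k$ times, states that if $(W_0,c\dv(f|_{W_0}))$ is log canonical near a point $P$, then so is $(W,\sum_i\dv z_i+c\dv f)$.

\begin{lemma}\label{lem:local}
In this situation, assume that $T=f\prod_i z_i^{-n_i}$ and that $\theta\prod_iz_i^{b_i+1}$ is regular near $P$. Assume also that $c\leq1$, that $c\,n_i\geq b_i$ for all $i$, and that $(W_0,c\dv(f|_{W_0}))$ is log canonical near $P$.
Then \eqref{eq:moderate} holds for every divisorial valuation whose center contains $P$.
\end{lemma}

\begin{proof}
We have $A_W(v)\geq\sum_iv(z_i)+c\,v(f)$ and $v(z_i)\geq0$. Hence
$$A_\theta(v)\geq A_W(v)-\sum_i(b_i+1)\,v(z_i)\geq c\,v(T)+\sum_i(c\,n_i-b_i)\,v(z_i)\geq c\,v(T).$$
Finally $c\,v(T)\geq\min(0,v(T))$ because $0<c\leq1$.
\end{proof}

\subsection{The growth of periods}

Let $V$ be a smooth affine variety of dimension $d$, with a nonconstant regular function $T$ and a regular $d$-form $\Omega$.
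Over the complement $B$ of a finite subset of $\C$, the map $T$ is a smooth locally trivial fibration.
A \textbf{period} is a function $t\mapsto\int_{\gamma_t}\Omega/dT$, where $\gamma_t$ is a compact $(d-1)$-cycle of $T^{-1}(t)$ whose homology class is locally constant.
Periods are holomorphic, and they are continued analytically along any path of $B$ by transporting the cycle.

The next estimate is a form of the classical regularity theorem for logarithmic forms (see \cite{Deligne,Steenbrink}). We include a direct proof.

\begin{prop}\label{prop:growth}
If $\Omega$ is moderate for $T$, then every branch of every period is $O\bigl((\log t)^{d-1}\bigr)$ as $t\to+\infty$ along the real axis.
\end{prop}

\begin{proof}
Choose a smooth projective compactification of $V$ whose boundary $D$ is a simple normal crossing divisor and on which $T$ extends to a morphism to $\PP^1$.
By \eqref{eq:moderate}, the form $\Omega/T$ has logarithmic poles along $D$ near the fiber $T^{-1}(\infty)$.

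At a point $P$ of this fiber, choose algebraic local coordinates such that $D=\{z_1\cdots z_k=0\}$, that $z_1,\dots,z_k$ vanish at $P$ while $z_{k+1},\dots,z_d$ do not, and that $1/T=u\,z_1^{e_1}\cdots z_k^{e_k}$ with $u$ a unit and $e_1\geq1$. Set $\eta:=\frac{dz_2}{z_2}\wedge\dots\wedge\frac{dz_d}{z_d}$. Then
$$\frac{dT}T\wedge\eta=-\Bigl(e_1+\frac{z_1}{u}\frac{\partial u}{\partial z_1}\Bigr)\frac{dz_1}{z_1}\wedge\eta,$$
and the coefficient does not vanish at $P$. Hence $\Omega=h\,dT\wedge\eta$ with $h$ holomorphic near $P$.
We cover $T^{-1}(\infty)$ with finitely many semialgebraic open sets $O$, each relatively compact in such a chart. They cover $T^{-1}(t)$ for all large $t$.

By Hardt's triviality theorem \cite[Section 9.3]{BCR}, the map $T:V\to\C$ is semialgebraically trivial over some real half-line $[t_0,+\infty)$.
So we can represent the given homology classes by a semialgebraic family of compact cycles $\gamma_t\subset V$.
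For each $t$, the functions $|z_i|$ have a positive lower bound on $\gamma_t\cap O$. Their infimum is semialgebraic in $t$, so there is a constant $C$ such that $t^{-C}\leq|z_i|\leq C$ on $\gamma_t\cap O$ for all large $t$.

Now expand $\eta$ by writing $dz_i/z_i=d\log|z_i|+\sqrt{-1}\,d\arg z_i$. Up to a constant, each term is the pullback of the volume form of a product of $d-1$ intervals and circles, whose total volume is $O((\log t)^{d-1})$.
The fibers of the corresponding map on $\gamma_t\cap O$ are obtained by fixing, for each $i\geq2$, either $|z_i|$ or $z_i/|z_i|$, so they belong to one semialgebraic family. Almost all of them are finite, and the finite ones have a bounded number of points, independently of $t$.
As $h$ is bounded on $O$, the area formula gives the result.
\end{proof}

\subsection{Application to word measures}

We return to the notation of Section \ref{sec:basics}.

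\begin{prop}\label{prop:criterion}
If $\omega$ is moderate for $T$ on $\Sigma$, then $w$ is visible.
\end{prop}

\begin{proof}
By \eqref{eq:slice} and Lemma \ref{lem:torus}, the form $\Omega$ is moderate on $V$ for $T$, and also for $-T$.

Assume that $w$ is not visible, and let $\mu$ be the average of the laws of $T$ and $-T$.
As polynomials in the trace, the characters $\chi_N$ with $N$ odd form a basis of the even polynomials, and they are orthonormal for $\frac1{2\pi}\sqrt{4-t^2}\,dt$ on $[-2,2]$.
The even measure $\mu$ is determined by its moments, so
$$\mu=Q(t)\sqrt{4-t^2}\,dt$$
for some polynomial $Q$, which is nonzero since $\mu$ has mass $1$.

Choose an open interval $I\subset(0,2)$ such that $I\cup(-I)$ lies in $B$ and consists of regular values of $T|_K$.
On $I$, the density of $T$ is a constant multiple of the period of $\Omega/dT$ over $K\cap T^{-1}(t)$, and likewise for $-T$.
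Hence, on $I$, the function $Q(t)\sqrt{4-t^2}$ is a linear combination of a period for $T$ and a period for $-T$.

We continue this identity along a path in $B\cap(-B)$ that ends with a real half-line. Proposition \ref{prop:growth} shows that $|Q(t)|\sqrt{t^2-4}$ is bounded by a power of $\log t$ for large $t$, which is absurd.
\end{proof}

\section{Words in two letters}\label{sec:two}

Here $r=2$. We write $x,y$ for the generators and $m_x,m_y$ for their numbers of occurrences.
By the Cayley--Hamilton theorem, $\widetilde T$ is a polynomial in $X=\tr x$, $Y=\tr y$, $Z=\tr(xy)$, $\det x$ and $\det y$. Setting both determinants equal to $1$ gives Fricke's polynomial $T\in\Z[X,Y,Z]$.
By homogeneity, its monomials $X^iY^jZ^k$ satisfy
\begin{equation}\label{eq:degrees}
i+k\leq m_x\quad\text{and}\quad j+k\leq m_y.
\end{equation}
Our aim is to prove that $dX\wedge dY\wedge dZ$ is moderate for $T$.

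\subsection{Three leading forms}

For $a\in\Z$, define the polynomial $U_a$ by $U_a(\lambda+\lambda^{-1})=\frac{\lambda^a-\lambda^{-a}}{\lambda-\lambda^{-1}}$, so that $x^a=U_a(X)\,x-U_{a-1}(X)$ in $\SL_2$.
For $a\neq0$ its leading coefficient is $\pm1$ and its roots are simple: they are the numbers $\lambda+\lambda^{-1}$ with $\lambda^{2a}=1$ and $\lambda^2\neq1$. We set
$$L_a:=\tr(x^ay)=U_a(X)Z-U_{a-1}(X)Y\quad\text{and}\quad\Lambda:=Y^2-XYZ+Z^2.$$
In particular $L_0=Y$. Up to a cyclic permutation, we write $w$ in two ways:
$$w=x^{\alpha_1}y^{\beta_1}\cdots x^{\alpha_n}y^{\beta_n}\quad\text{and}\quad w=y^{\varepsilon_1}x^{a_1}\cdots y^{\varepsilon_{m_y}}x^{a_{m_y}},$$
with $\alpha_i\beta_i\neq0$, $\varepsilon_j=\pm1$ and $a_j\in\Z$.
The indices $j$ with $\varepsilon_j\neq\varepsilon_{j+1}$ are the turns of $y$, and we denote their number by $\tau$.
Any other index $j$ is called \textbf{straight}, with \textbf{slope} $\varepsilon_ja_j$. We denote by $s_a$ the number of straight indices with slope $a$, so that $s_0=m_y-n$.

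Since inverse vertices have equal degrees in the Whitehead graph, the edges $\{x^{-1},y\}$ and $\{x,y^{-1}\}$ have the same multiplicity $\gamma$, and the edges $\{x,y\}$ and $\{x^{-1},y^{-1}\}$ have the same multiplicity $\delta$. Note that $\gamma+\delta=n$.

Point (a) below goes back to Horowitz \cite{Horowitz}, and point (c) is closely related to Kapovich's formula for the term of highest total degree \cite{Kapovich}.

\begin{lemma}\label{lem:leading}
\begin{enumerate}[(a)]
\item The polynomial $T$ has degree $n$ in $Z$, with leading coefficient $\prod_iU_{\alpha_i}(X)\,U_{\beta_i}(Y)$.
\item The part of $T$ of degree $m_y$ in $(Y,Z)$ is
$$F=\pm\,\Lambda^{\tau/2}\prod_{j\ \mathrm{turn}}U_{a_j}(X)\prod_{a\in\Z}L_a^{s_a}.$$
\item The sum of the terms of $T$ for which both inequalities \eqref{eq:degrees} are equalities is
$\pm X^{m_x-n}\,Y^{m_y-n}\,Z^\gamma\,(XY-Z)^\delta$.
\end{enumerate}
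\end{lemma}

\begin{proof}
For (a), take $x$ upper triangular and $y$ lower triangular, both with off-diagonal entry $u$. Then $Z-u^2$ does not depend on $u$, and the off-diagonal entries of $x^\alpha$ and $y^\beta$ are $uU_\alpha(X)$ and $uU_\beta(Y)$. It suffices to extract the coefficient of $u^{2n}$.

For (b), we must compute $\widetilde T$ with $\det x=1$ and $y:z\mapsto[p',z]\,p$ of rank $1$. As in Lemma \ref{lem:brackets}, each index $j$ contributes one bracket, up to sign.
A straight index with slope $a$ gives $[p',x^ap]=L_a$. Half of the turns give $[p,x^{a_j}p]=U_{a_j}(X)\,[p,xp]$, and the other half give $U_{a_j}(X)\,[p',xp']$. Finally
$$\pm[p,xp]\,[p',xp']=\tr(yxy^\star x)=Y(XZ-Y)-Z^2=-\Lambda.$$

For (c), we take both matrices of rank $1$ and apply Lemma \ref{lem:brackets}. Up to sign, we have $X=[p_x,p_{x^{-1}}]$, $Y=[p_y,p_{y^{-1}}]$, $Z=[p_{x^{-1}},p_y]\,[p_x,p_{y^{-1}}]$ and $XY-Z=\tr(xy^\star)=[p_x,p_y]\,[p_{x^{-1}},p_{y^{-1}}]$.
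\end{proof}

\subsection{The consequences of minimality}

\begin{lemma}\label{lem:minimal}
If $w$ is minimal, then $s_a\leq m_y/2$ for all $a\neq0$, and $\max(\gamma,\delta)\leq\frac12\min(m_x,m_y)$. In particular $m_x\geq 2$ and $m_y\geq2$.
\end{lemma}

\begin{proof}
The automorphism $y\mapsto yx^{-a}$ keeps the exponents of the turns of $y$ and subtracts $a$ from all the slopes. It therefore changes the cyclic length by at most $-s_a|a|+(m_y-s_a)|a|$, a number that must be nonnegative.

The automorphism $y\mapsto x^{-1}y$ inserts $m_y$ letters, after which two letters cancel at each of the $\gamma$ occurrences of $xy$ or $y^{-1}x^{-1}$. Hence $2\gamma\leq m_y$.
The other inequalities follow by inverting $y$ and by exchanging the generators. The last statement comes from $\gamma+\delta\geq1$.
\end{proof}

We now view $F=0$ as a curve on the surface $H:=\Aff^1\times\PP^1$, with coordinates $X$ and $(Y:Z)$.

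\begin{lemma}\label{lem:surface}
Assume that $w$ is minimal and not exceptional. Then $(H,\frac2{m_y}\dv F)$ is log canonical outside the curve $Y=0$. If $s_0\leq m_y/2$, it is log canonical everywhere.
\end{lemma}

\begin{proof}
The divisor has three kinds of components.
\begin{itemize}
\item The curve $\Lambda=0$ has coefficient $\tau/m_y\leq1$. It is smooth, and it is transversal to the vertical lines $X=X_0$ for $X_0\neq\pm2$.
\item A vertical line $X=\lambda+\lambda^{-1}$ occurs only if $\lambda^2$ has finite order $k\geq2$. Its multiplicity in $F$ is then the number of turns of $y$ with exponent divisible by $k$. Its coefficient is at most $1$ because $w$ is not exceptional.
\item The curve $L_a=0$ has coefficient $2s_a/m_y$, which is at most $1$ if $a\neq0$, by Lemma \ref{lem:minimal}.
\end{itemize}
The identity $\det x^a=1$ reads $U_a^2-XU_aU_{a-1}+U_{a-1}^2=1$. It shows that $L_a=0$ is the graph of a map $\Aff^1\to\PP^1$ and does not meet the curve $\Lambda=0$.
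Two such graphs meet transversally, because $U_aU_{a'-1}-U_{a'}U_{a-1}=U_{a'-a}$ has simple roots.

Hence the divisor has normal crossings at the points where $\Lambda=0$. At any other point, its branches are smooth and pairwise transversal, and their coefficients add up to at most $\frac2{m_y}(\tau+\sum_as_a)=2$.
Blowing up such a point gives normal crossings, with coefficient at most $2-1=1$ on the exceptional curve. The pair is thus log canonical at every point where all the branches have coefficient at most $1$.
\end{proof}

\subsection{Proof of the Two Letters Theorem}

Let $w\in F_2$ be minimal, not exceptional and not primitive.
If $w=1$, then $w$ is clearly visible. If $w$ is the $k$-th power of a generator with $|k|\geq2$, Weyl's formula gives $\E\,\chi_N(w)=1$ for all odd $N$.
So we can assume that $w$ involves both generators.

By Lemma \ref{lem:omega} and Proposition \ref{prop:criterion}, it suffices to prove \eqref{eq:moderate} for $\theta=dX\wedge dY\wedge dZ$ and an arbitrary divisorial valuation $v$ of $\C(X,Y,Z)$.
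If $v$ is nonnegative on $X$, $Y$ and $Z$, then $A_\theta(v)>0$. In all the other cases we apply Lemma \ref{lem:local}.

\medskip
\noindent\textbf{Case 1: $v(X)\geq0$ and $\min(v(Y),v(Z))<0$.}

Compactify the $(Y,Z)$-plane to $\PP^2$. The center of $v$ on $\Aff^1\times\PP^2$ lies in the divisor at infinity, which is the surface $H$. Along $H$, the form $\theta$ has a pole of order $3$, and $T$ has a pole of order $m_y$ with leading form $F$.
By Lemma \ref{lem:surface}, we can apply Lemma \ref{lem:local} with $c=2/m_y$, unless $s_0>m_y/2$ and the center lies in the curve $Y=0$ of $H$.

In that remaining situation we have $m_y>2n$, $v(Z)<0$ and $v(Y/Z)>0$. We take $c=1/n$ and use Lemma \ref{lem:leading}(a).
\begin{itemize}
\item If $v(Y)\geq0$, use the coordinates $X$, $Y$ and $z_1=1/Z$. Then $b_1=1$, $n_1=n$ and $f|_{W_0}=\prod_iU_{\alpha_i}(X)U_{\beta_i}(Y)$. The divisor of this function has normal crossings, with multiplicities at most $n$.
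\item If $v(Y)<0$, use the coordinates $X$, $z_1=1/Y$ and $z_2=Y/Z$. Then $(b_1,b_2)=(2,1)$ and $(n_1,n_2)=(m_y,n)$, and $f$ is regular by \eqref{eq:degrees}. On the line $W_0$ we have $f=\pm\prod_iU_{\alpha_i}(X)$, whose roots have multiplicity at most $n$.
\end{itemize}
In both subcases the assumptions of Lemma \ref{lem:local} hold.

\medskip
\noindent\textbf{Case 2: $v(X)<0$ and $v(Y)\geq0$.}

The assumptions on $w$ are symmetric in $x$ and $y$, so this follows from Case 1.

\medskip
\noindent\textbf{Case 3: $v(X)<0$ and $v(Y)<0$.}

Set $z_1=1/X$, $z_2=1/Y$ and $\zeta=Z/(XY)$. Then $\theta=(z_1z_2)^{-3}\,dz_1\wedge dz_2\wedge d\zeta$.
By \eqref{eq:degrees} and Lemma \ref{lem:leading}, the function $z_1^{m_x}z_2^{m_y}T$ is a polynomial in $z_1,z_2,\zeta$, of degree $n$ in $\zeta$, that restricts to $\pm\zeta^\gamma(1-\zeta)^\delta$ on $z_1=z_2=0$.
\begin{itemize}
\item If $v(\zeta)\geq0$, take $c=2/\min(m_x,m_y)$. Here $(b_1,b_2)=(2,2)$ and $(n_1,n_2)=(m_x,m_y)$, and Lemma \ref{lem:minimal} gives $c\leq 1$, $c\gamma\leq1$ and $c\delta\leq1$.
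\item If $v(\zeta)<0$, set $z_3=1/\zeta$ and take $c=1$. Here $(b_1,b_2,b_3)=(2,2,1)$ and $(n_1,n_2,n_3)=(m_x,m_y,n)$. The locus $W_0$ is a point, at which $f=\pm1$ because $\gamma+\delta=n$.
\end{itemize}
Lemma \ref{lem:local} applies again, and Theorem \ref{theo:two} is proved. \qed

\section{Words in three or more letters}\label{sec:more}

Throughout this section, $w$ satisfies the assumptions of Theorem \ref{theo:balanced}, and we set $c:=2/m$.
Condition (ii), applied to the two ends of an edge, gives $c\leq1$. Condition (i) gives $m_i\leq\ell-(r-1)m\leq\frac32m$, so that
\begin{equation}\label{eq:cmi}
2\leq c\,m_i\leq3\quad\text{for all $i$.}
\end{equation}

We work on the variety $W:=(\PP^3)^r$ of all tuples $(M_1,\dots,M_r)$ of nonzero matrices, each taken up to a scalar. Let $D_i$ be the smooth divisor $\det M_i=0$, and set $W_k:=D_1\cap\dots\cap D_k$, with $W_0:=W$ in this section.
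The last stratum $W_r$ is $(\PP^1)^{2r}$, with the points $p_a$ as coordinates.

Lemma \ref{lem:brackets} describes $\widetilde T$ on $W_r$. On the other strata it involves long subwords of $w$, over which we have no direct control. A vanishing theorem will carry the information from $W_r$ to the whole of $W$.

\subsection{Triple products}

A \textbf{triple product} of the tuple $(M_1,\dots,M_r)$ is a matrix $M'_iM'_jM'_k$, where $i,j,k$ are distinct and each $M'$ stands for $M$ or $M^\star$.
A \textbf{test form} is the product of an entry of a triple product with one entry of each of the $r-3$ remaining matrices. It is a section of the line bundle $\calL:=\mathcal O(1,\dots,1)$.

\begin{prop}\label{prop:nadel}
Let $v$ be a divisorial valuation on $W$. If some test form does not vanish identically on the center of $v$, then
$$A_W(v)\geq c\,v(\dv\widetilde T)+\sum_{i=1}^r v(D_i).$$
\end{prop}

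The proof uses the multiplier ideal $\calJ(\Delta)$ of an effective rational divisor $\Delta$ on a smooth projective variety $R$. Its local sections are the functions $f$ such that $v(f)+A_R(v)>v(\Delta)$ for all divisorial valuations $v$, and it is enough to test the divisors of one log resolution. We need two results from \cite{Lazarsfeld}.
\begin{itemize}
\item \emph{Nadel's vanishing theorem} (Theorem 9.4.8 there): if $\mathcal N$ is a line bundle such that $\mathcal N-K_R-\Delta$ is ample, then $H^1(R,\mathcal N\otimes\calJ(\Delta))=0$.
\item \emph{The adjoint sequence} (proof of Theorem 9.5.1 there): if $R'$ is a smooth prime divisor that is not a component of $\Delta$, then there is an ideal $\mathcal A$ with an exact sequence
$$0\longrightarrow\calJ(\Delta)(-R')\longrightarrow\mathcal A\longrightarrow\calJ(R',\Delta|_{R'})\longrightarrow0.$$
\end{itemize}
Explicitly, $\mathcal A=\mu_*\mathcal O(K_\mu-\lfloor\mu^*\Delta\rfloor-\mu^*R'+R'')$, where $\mu$ is a log resolution with relative canonical divisor $K_\mu$, and $R''$ is the strict transform of $R'$. This formula shows that $\mathcal A\subset\calJ(\Delta+\kappa R')$ for every rational $\kappa\in(0,1)$.

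\begin{proof}[Proof of Proposition \ref{prop:nadel}]
Fix a test form $\sigma$ and a rational number $\kappa\in(0,1)$. By Lemma \ref{lem:brackets}, $\widetilde T$ does not vanish identically on $W_r$, so for $0\leq k\leq r$ we can define
$$\Delta_k:=\kappa\Bigl(c\dv\widetilde T+\sum_{i>k}D_i\Bigr)\Big|_{W_k}.$$
We prove by downward induction on $k$ that $\sigma|_{W_k}$ is a section of $\calL\otimes\calJ(\Delta_k)$.

\medskip
\noindent\textbf{Step 1: The last stratum.}
By Lemma \ref{lem:brackets}, the divisor $\Delta_r$ is supported on the diagonals of $(\PP^1)^{2r}$. The Fulton--MacPherson space \cite{FM} is a log resolution of their union.
It has one boundary divisor for each set $S$ of at least two vertices. This divisor has log discrepancy $|S|-1$, and the bracket $[p_a,p_b]$ vanishes along it to order $1$ if $\{a,b\}\subset S$, and to order $0$ otherwise.
So we must check that
\begin{equation}\label{eq:collision}
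o(S)+|S|-1>\kappa\,c\,e(S),
\end{equation}
where $o(S)$ is the order of $\sigma$ along this divisor.

For $|S|\leq2r-2$, this follows from condition (ii). For the larger sets, note that $\sigma|_{W_r}$ is divisible by two brackets on four distinct vertices, one for each junction in the triple product.
If $|S|=2r-1$, then $o(S)\geq1$, while $c\,e(S)\leq c(\ell-m)\leq2r-1$ by condition (i).
If $|S|=2r$, then $o(S)\geq2$, while $c\,e(S)=c\ell\leq2r+1$. Since $\kappa<1$, inequality \eqref{eq:collision} holds in every case.

\medskip
\noindent\textbf{Step 2: From $W_k$ to $W_{k-1}$.}
Take $R=W_{k-1}$, $R'=W_k$ and $\Delta=\Delta_{k-1}-\kappa R'$, so that $\Delta|_{R'}=\Delta_k$.
The variety $R$ is a product of $k-1$ quadric surfaces and $r-k+1$ copies of $\PP^3$. On its $i$-th factor, the class $\calL-R'-K_R-\Delta$ is the hyperplane class multiplied by
$$3-\kappa c\,m_i\quad\text{if $i\leq k$,}\qquad\text{and by}\qquad 5-2\kappa-\kappa c\,m_i\quad\text{if $i>k$.}$$
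These numbers are positive by \eqref{eq:cmi}, so $H^1(R,\calL(-R')\otimes\calJ(\Delta))=0$.
By the adjoint sequence, $\sigma|_{W_k}$ extends to a section of $\calL\otimes\mathcal A$, and hence of $\calL\otimes\calJ(\Delta_{k-1})$.
Now $\calL(-R')$ has degree $-1$ on the $k$-th factor, so it has no nonzero section. The extension is therefore unique, and it must be $\sigma|_{W_{k-1}}$.

\medskip
\noindent\textbf{Step 3: Conclusion.}
Choose $\sigma$ so that it does not vanish identically on the center of $v$. The case $k=0$ gives $A_W(v)>v(\Delta_0)$, and we let $\kappa$ tend to $1$.
\end{proof}

\subsection{Moving a tuple into good position}

It remains to see that the assumption of Proposition \ref{prop:nadel} can always be met after a conjugation.

\begin{lemma}\label{lem:triple}
Let $M_1,\dots,M_r$ be nonzero $2\times2$ matrices over a field, with $r\geq3$, whose triple products all vanish. Then one of them is nilpotent, and its image is invariant under all of them.
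\end{lemma}

\begin{proof}
Clearly, at most one of the matrices is invertible. Recall that passing to the adjugate of a matrix of rank $1$ exchanges its image and its kernel.

Assume first that $M_1$ is invertible. Then $M'_jM'_k=0$ for all distinct $j,k\geq2$, so the images and kernels of $M_2,\dots,M_r$ are all the same line. This line is invariant under $M_1$ because $M_2M_1M_3=0$.

Assume now that all the matrices have rank $1$. For distinct $i,j,k$, the vanishing of the four products $M'_iM_jM'_k$ means that:
\begin{itemize}
\item[($*$)] either $M_i$ is nilpotent with image $\operatorname{Im}M_j$, or $M_k$ is nilpotent with image $\operatorname{Ker}M_j$.
\end{itemize}
Hence at most one matrix is not nilpotent. If all are nilpotent, then among the images of any three of them each one equals one of the other two, so all the images coincide.
If $M_1$ is not nilpotent, then $(*)$ with $i=1$ shows that $M_2,\dots,M_r$ have the same image, and $(*)$ with $j=1$ shows that this line is the image or the kernel of $M_1$.
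\end{proof}

Let $\mathbb K$ be a field with a discrete valuation $v$ and a uniformizer $\pi$, where $v(\pi)=1$. For $g\in\SL_2(\mathbb K)$, let $-\nu(g)$ be the least valuation of an entry of $g$. Then $\nu(g)\geq0$, and the \textbf{leading matrix} of $g$ is the nonzero matrix obtained by reducing $\pi^{\nu(g)}g$ modulo $\pi$.

\begin{lemma}\label{lem:position}
For $r\geq3$, every tuple in $\SL_2(\mathbb K)^r$ is conjugate under $\GL_2(\mathbb K)$ to a tuple whose leading matrices have a nonzero triple product.
\end{lemma}

\begin{proof}
Choose a conjugate $(g_1,\dots,g_r)$ that minimizes $\sum_i\nu(g_i)$, and assume that all the triple products of its leading matrices vanish.
By Lemma \ref{lem:triple}, after a conjugation over the valuation ring, all the leading matrices are upper triangular and one of them is nilpotent.

Now conjugate by $\operatorname{diag}(\pi,1)$. This multiplies the upper right entries by $\pi$ and divides the lower left entries by $\pi$, so no $\nu(g_i)$ increases.
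Let $g=(g_{jk})$ be a member of the tuple whose leading matrix was nilpotent, and let $\nu\geq1$ be the value of $\nu(g)$ before the conjugation.
Its diagonal entries had valuation at least $1-\nu$, and $v(g_{12})=-\nu$. From $g_{12}g_{21}=g_{11}g_{22}-1$ we get $v(g_{21})\geq2-\nu$.
After the conjugation, all four entries have valuation at least $1-\nu$, which contradicts the minimality.
\end{proof}

\subsection{Proof of the Balanced Words Theorem}

By Proposition \ref{prop:criterion}, it suffices to prove \eqref{eq:moderate} for $\omega$ and a valuation $v=\ord_E$ of $\C(\Sigma)$.
We apply Lemma \ref{lem:position} to the generic point of $\Sigma$, which is a tuple in $\SL_2(\C(\Sigma))^r$. This gives a conjugator $h\in\GL_2(\C(\Sigma))$, and we denote by $\nu_1,\dots,\nu_r$ the values of $\nu$ on the conjugated tuple.

The invariant volume form $\theta$ of $\PGL_2^r\subset W$ has divisor $-2\sum_iD_i$, since the canonical class of $\PP^3$ has degree $-4$. Consider the rational map
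$$\Psi:\PGL_2\times\Sigma\dashrightarrow W,\qquad(g,s)\longmapsto g\,h(s)\,s\,h(s)^{-1}g^{-1}.$$
The change of variables $(g,s)\mapsto(g\,h(s),s)$ preserves $dg\wedge\omega$. Hence, by Lemma \ref{lem:omega}(a), $\Psi^*\theta$ is a nonzero constant multiple of $dg\wedge\omega$. In particular $\Psi$ is dominant and generically finite.

Let $v'$ be the restriction of $\ord_{\PGL_2\times E}$ to $\C(W)$. It is a divisorial valuation, and
$$A_\theta(v')=A_\omega(v),\qquad v'(D_i)=2\nu_i,\qquad v'(\dv\widetilde T)=v(T)+\sum_im_i\nu_i.$$
The generic point of its center is a conjugate of the tuple of leading matrices, so by the choice of $h$ some test form does not vanish there. Proposition \ref{prop:nadel} and \eqref{eq:cmi} now give
$$A_\omega(v)=A_W(v')-4\sum_i\nu_i\geq c\,v(T)+\sum_i(c\,m_i-2)\,\nu_i\geq c\,v(T).$$
Since $0<c\leq1$, this implies \eqref{eq:moderate}, and Theorem \ref{theo:balanced} is proved. \qed

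\section{Generic words and exceptional words}\label{sec:last}

\subsection{Proof of the Generic Words Theorem}

A uniformly random reduced word is produced by the Markov chain in which each letter is chosen uniformly among the $2r-1$ letters that do not cancel the previous one.
Such a word is cyclically reduced with a probability that is bounded away from zero. Hence the law of large numbers for this chain remains valid, in probability, for uniformly random cyclically reduced words.

Assume first that $r\geq3$, and take $m=\min_im_i$. Then $m/\ell\to1/r$, so condition (i) of Theorem \ref{theo:balanced} holds with probability tending to $1$.
Each pair of distinct vertices carries a proportion of the edges that tends to $\frac1{r(2r-1)}$. If $|S|=j$ with $2\leq j\leq2r-2$, it follows that
$$\frac{e(S)}{m}\longrightarrow\frac{j}{2r-1}\cdot\frac{j-1}2<\frac{j-1}2.$$
So condition (ii) also holds with probability tending to $1$.

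Assume now that $r=2$. By a theorem of Kapovich, Schupp and Shpilrain \cite{KSS}, the proportion of minimal words among the cyclically reduced words of length $\ell$ tends to $1$. A minimal word of length greater than $1$ is not primitive.
After an occurrence of $y^{\pm1}$, the next occurrence has the opposite sign with probability $\frac23\cdot\frac12=\frac13$. Hence $\tau/m_y\to\frac13$, and the same holds for the turns of $x$.
With probability tending to $1$ the word is therefore not exceptional, and Theorem \ref{theo:two} applies. \qed

\subsection{The obstruction for exceptional words}\label{sec:exceptional}

The form $\omega$ can really fail to be moderate for an exceptional word. For $w=x^2yx^{-2}y^{-1}$, we have
$$T=2+X^2\,(X^2+Y^2+Z^2-XYZ-4).$$
The monomial valuation with $v(X)=1$ and $v(Y)=v(Z)=-1$ satisfies $v(T)=0$, whereas $A_\theta(v)=-1$ for $\theta=dX\wedge dY\wedge dZ$.

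This word is nonetheless visible. Indeed $\chi_N^2=\chi_1+\chi_3+\dots+\chi_{2N-1}$, so integrating first over $y$ gives
$$\E\,\chi_N(w)=\frac1N\,\E\,\chi_N(x^2)^2=1\quad\text{for all $N$.}$$
We know of no word that is neither primitive nor visible. To rule such words out by the present method, one would have to control the periods of a form that has poles of higher order on the fibers of $T$.

\end{document}
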